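\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label={\upshape(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dee}{\,\mathrm{d}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sm}{\operatorname{sm}}
\newcommand{\Unif}{\operatorname{Unif}}
\newcommand{\nn}{\mathsf{n}}
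\newcommand{\hh}{\mathsf{h}}
\newcommand{\ip}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title[]{Optimal oracle complexity of sampling from non-convex potentials with super-linearly growing gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many evaluations of $U$ and $\nabla U$ are needed to sample from $\pi\propto e^{-U}$ on $\R^d$ when $U$ is non-convex, $\nabla U$ grows like $|x|^{r+1}$, and $\pi$ satisfies a log-Sobolev inequality. This is the setting of tamed Langevin algorithms. If $\nabla U$ is one-sided Lipschitz, the optimal number is $d^{(r+1)/(r+2)}$ up to logarithmic factors, which is sublinear in $d$ for every $r$. Without that condition it is $d^{r+1}$, or $d^{r/2+o(1)}$ under a polynomial Lipschitz condition. For one-sided Lipschitz polynomial potentials of even degree $r+2$ it is $d^{r/(2r+4)}$. For potentials which are convex at infinity and polynomially Lipschitz it is $d^{o(1)}$, and it is polylogarithmic if they are polynomials, as the double-well potential is. The upper bounds hold from a cold start, in total variation and in Wasserstein-2 distance. They are polylogarithmic in the inverse accuracy, except for the two bounds with $o(1)$ in the exponent, which are subpolynomial in it. The lower bounds hold for all randomised algorithms.
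\end{abstract}

\maketitle

\section{Introduction}
Many target distributions $\pi\propto e^{-U}$ in statistical physics and in regularised learning have a potential $U:\R^d\to\R$ which is not convex and grows faster than quadratically. The usual way to sample from $\pi$ is to discretise the Langevin equation
\begin{equation}\label{eq:langevin}
\mathrm{d}Z_t=-\nabla U(Z_t)\dee t+\sqrt2\dee B_t .
\end{equation}
If $\nabla U$ grows like $|x|^{r+1}$ with $r>0$, the Euler scheme for \eqref{eq:langevin} is unstable \cite{HJK}. Tamed algorithms, beginning with TULA \cite{BDMS}, restore stability by damping the drift where it is large.

Neufeld, Ng and Zhang \cite{NNZ} analysed such an algorithm, mTULA, for non-convex potentials which are convex at infinity. Up to logarithms, their bounds give $\varepsilon^{-1}$ steps for accuracy $\varepsilon$ in $W_1$ and $\varepsilon^{-2}$ steps in $W_2$. The constants are exponential in $d$, and they asked whether a log-Sobolev inequality (LSI) could make them polynomial. Polynomial bounds under an LSI are now known for several tamed schemes \cite{LS,LM,LSZ,LN}. They remain polynomial in $1/\varepsilon$, and the dimension enters them through moments whose order increases with $r$.

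Much more is known when $\nabla U$ is globally Lipschitz. There are samplers whose cost is polylogarithmic in $1/\varepsilon$ and sublinear in $d$ \cite{FYC,CCLZ2}, the number of queries can be made subpolynomial in $d$ \cite{OAI,GYHLTC}, and there are lower bounds \cite{CDLLN,ZS}. This leaves a basic question open. How much does super-linear growth really cost, and which of the assumptions used for taming affect that cost?

\medskip
\textbf{Main Contribution.} We answer this question for the dependence on the dimension. Suppose that $|\nabla U(x)|\lesssim1+|x|^{r+1}$, that $\pi$ satisfies an LSI, and that its second moment is $O(d)$. Up to logarithmic factors, the optimal number of queries is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
Further assumptions & Number of queries\\ \hline
none & $d^{\,r+1}$\\
polynomial Lipschitz & $d^{\,r/2+o(1)}$\\
one-sided Lipschitz & $d^{\,(r+1)/(r+2)}$\\
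one-sided and polynomial Lipschitz, $r\ge4$ & $d^{\,(r+1)/(r+2)}$\\
one-sided Lipschitz, $U$ a polynomial, $r$ even & $d^{\,r/(2r+4)}$\\
convex at infinity and polynomial Lipschitz, as in \cite{NNZ} & $d^{\,o(1)}$\\
convex at infinity, $U$ a polynomial & $1$
\end{tabular}
\end{center}
Without a one-sided Lipschitz condition, therefore, no algorithm can avoid an exponent which grows linearly in $r$. With that condition the exponent stays below one, and no upper bound on the Hessian is needed.

The reason is geometric. After adding a quadratic, $U$ is convex, and its sublevel set at the typical energy $d$ contains a ball of radius $\rho\approx d^{1/(r+2)}$. A particle moving in the epigraph then meets the graph only about $d/\rho$ times per unit time, however steep the graph is. If $U$ is a polynomial, the same ball forces $U$ to vary on the length scale $\rho$ throughout the sublevel set, so that about $\sqrt d/\rho$ steps of a high-order integrator suffice. In both cases a bounded amount of time reduces the relative entropy by a fixed factor.

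Section \ref{sec:main} states the assumptions and results and compares them with earlier work. Section \ref{sec:ex} gives examples. Section \ref{sec:overview} describes the algorithms, states the intermediate estimates and proves the main theorems. The intermediate estimates are proved in Section \ref{sec:aux}.

We end with notation. We write $B_R$ for the closed Euclidean ball of radius $R$ about the origin, $\gamma$ for the standard Gaussian measure in the relevant dimension, $\Law(X)$ for the law of $X$, and $t_\pm=\max\{\pm t,0\}$. Total variation, Wasserstein distances, relative entropy and differential entropy are denoted by $\TV$, $W_q$, $\KL(\cdot|\cdot)$ and $\hh$. A measure $\nu$ satisfies LSI$(\alpha)$ if $\Ent_\nu(f^2)\le\frac2\alpha\int|\nabla f|^2\dee\nu$ for all smooth $f$. The probability measure proportional to $e^{-F}$ is $\nu_F$. Constants $c,C>0$ may change from line to line and never depend on the dimension or the accuracy.

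\section{Assumptions and main results}\label{sec:main}
Let $U\in C^1(\R^d)$ and $\pi=\nu_U$. An inverse temperature, if present, is absorbed in $U$. A \emph{query} at $x$ returns $(U(x),\nabla U(x))$. An algorithm may be randomised and adaptive, and it computes with real numbers. It knows the constants in the assumptions but has no other information on $U$. Its \emph{cost} is its expected number of queries.

\subsection{Assumptions} Fix an integer $r\ge1$ and put $p:=r+2$. The first two assumptions are always in force.

\begin{assumption}\label{A1}
There is $K>0$ such that $|\nabla U(x)|\le K(1+|x|^{r+1})$ for all $x$.
\end{assumption}
\begin{assumption}\label{A2}
There are $\alpha\in(0,1]$ and $M\ge1$ such that $\pi$ satisfies \textup{LSI}$(\alpha)$ and $\int|x|^2\dee\pi\le Md$.
\end{assumption}
The other three are imposed only where stated. Each is required for all $x,y\in\R^d$.
\begin{assumption}[one-sided Lipschitz]\label{A3}
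For some $L\ge1$, $\ip{x-y,\nabla U(x)-\nabla U(y)}\ge-L|x-y|^2$.
\end{assumption}
\begin{assumption}[polynomial Lipschitz]\label{A4}
For some $L'>0$, $|\nabla U(x)-\nabla U(y)|\le L'(1+|x|+|y|)^r|x-y|$.
\end{assumption}
\begin{assumption}[convex at infinity]\label{A5}
For some $a>0$ and $L\ge1$,
\[\ip{x-y,\nabla U(x)-\nabla U(y)}\ge\big(a(|x|^r+|y|^r)-L\big)|x-y|^2 .\]
\end{assumption}

\begin{remark}\label{rem:NNZ}
Since $\int\ip{x,\nabla U}\dee\pi=d$, the moment bound in Assumption \ref{A2} follows from dissipativity. For $r>0$ the assumptions of \cite{NNZ} imply Assumptions \ref{A1}--\ref{A5} with constants independent of $d$. For the LSI this is \cite[Theorem 5.3]{LS}, as noted in \cite{NNZ}.
\end{remark}

\subsection{Main Results} For $\varepsilon\in(0,1/2)$, an \emph{$\varepsilon$-sampler} is an algorithm whose output $X$ satisfies both $\TV(\Law(X),\pi)\le\varepsilon$ and $W_2(\Law(X),\pi)\le\varepsilon$. In the next three theorems $C$ depends only on $r$ and on the constants in the assumptions, and $C_\vartheta$ depends also on $\vartheta$.

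\begin{theorem}\label{thm:osl}
Let Assumptions \ref{A1}, \ref{A2}, \ref{A3} hold. Then there is an $\varepsilon$-sampler with cost at most
\[C\,d^{\frac{r+1}{r+2}}\log^4(d/\varepsilon).\]
If $U$ is a polynomial, there is one which uses only gradients and has cost at most
\[C\,d^{\frac{r}{2r+4}}\log^5(d/\varepsilon).\]
\end{theorem}

\begin{theorem}\label{thm:cinf}
Let Assumptions \ref{A1}, \ref{A2}, \ref{A5} hold. If $U$ is a polynomial, there is an $\varepsilon$-sampler with cost at most $C\log^{5+r/4}(d/\varepsilon)$. If Assumption \ref{A4} holds, then for every $\vartheta>0$ there is one with cost at most $C_\vartheta(d/\varepsilon)^\vartheta$.
\end{theorem}

\begin{theorem}\label{thm:gen}
Let Assumptions \ref{A1}, \ref{A2} hold. Then there is an $\varepsilon$-sampler with cost at most $Cd^{r+1}\log^{r+3}(d/\varepsilon)$. If Assumption \ref{A4} holds, then for every $\vartheta>0$ there is one with cost at most $C_\vartheta d^{r/2}(d/\varepsilon)^\vartheta$.
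\end{theorem}

The exponents of $d$ cannot be lowered, even at constant accuracy.

\begin{theorem}\label{thm:lower}
There are positive constants $K,\alpha,M,L,L',c,\varepsilon_0,d_0$, depending only on $r$, with the following property. Let $d\ge d_0$, and consider one of the classes below, each understood to include Assumptions \ref{A1} and \ref{A2}. Every algorithm with total variation error at most $\varepsilon_0$ on the whole class has, on some member of the class, cost at least
\begin{enumerate}
\item $c\,d^{(r+1)/(r+2)}/\log^2d$, under Assumption \ref{A3};
\item $c\,d^{\min\{r/4,\,(r+1)/(r+2)\}}/\log^2d$, under Assumptions \ref{A3} and \ref{A4};
\item $c\,d^{r/(2r+4)}$, for polynomials satisfying Assumption \ref{A3}, if $r$ is even;
\item $c\,d^{r+1}/\log^6d$, with no further assumption;
\item $c\,d^{r/2}/\log^6d$, under Assumption \ref{A4}.
\end{enumerate}
Bounds \textup{(i)} and \textup{(ii)} also hold for algorithms with $W_1$ error at most $1$.
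\end{theorem}

\begin{remark}
A polynomial of degree at least three which satisfies Assumption \ref{A3} has even degree, so (iii) covers all relevant degrees. For $r\ge4$ the exponent in (ii) equals that in (i). For $r\in\{1,2,3\}$ we do not determine the exponent of the class in (ii): our bounds place it between $r/4$ and $\min\{r/2,(r+1)/(r+2)\}$. We have not optimised the dependence on the constants in the assumptions. In particular, $1/\alpha$ may be exponentially large in an inverse temperature.
\end{remark}

\subsection{Comparison with Related Works}
The recent bounds of \cite{LN} give $\widetilde O(1/\varepsilon)$ steps in $\TV$ and $W_2$, with a constant polynomial in $d$. They assume an LSI, dissipativity, and both the one-sided and the polynomial Lipschitz condition. Theorem \ref{thm:osl} drops the last condition, is polylogarithmic in $1/\varepsilon$, and is sublinear in $d$. On the class of \cite{NNZ}, Theorem \ref{thm:cinf} replaces an exponential dependence on $d$ by a subpolynomial one. Our samplers are not tamed Euler schemes, and we make no new claim about mTULA itself. Except in the polynomial case, they use values of $U$ as well as gradients. We know of no earlier oracle lower bound which quantifies the effect of the growth order $r$.

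The outer loop of all our algorithms is the proximal sampler \cite{LST,CCSW}. Theorem \ref{thm:gen} is a localisation of known samplers \cite{GLL,FYC,GYHLTC}, and what is new there is its optimality. The two bounds containing $\vartheta$ use \cite{GYHLTC}, which builds on \cite{OAI}, as a black box. They are statements about queries only. The other samplers are explicit.

The entropy estimate in Lemma \ref{lem:virial} rests on an idea of Lu \cite{Lu}, who differentiated the squared Wasserstein distance twice along underdamped Langevin dynamics. It has been carried over to randomised Hamiltonian Monte Carlo in \cite{MW,MSWW,BR} and to the bouncy particle sampler in \cite{LL}. We prove a version for general forces, which covers both jumps and numerical trajectories. The bounds for bouncy samplers in \cite{LL,CCLZ1} assume global smoothness and strong convexity. Our jump process combines the lifting to the epigraph, used for sampling in \cite{KV}, with the jump rate of \cite{BVD} and the jump kernel of \cite{MDS}. Polynomial approximation of Hamiltonian trajectories goes back to \cite{LSV}.

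The hard potentials for (i) and (ii) are built around the max-function of Nemirovski and Yudin \cite{NY}. Bound (iii) is a reduction to the Gaussian lower bound of \cite{CDLLN}. Hiding mass in a small set while controlling the LSI constant, as we do for (iv) and (v), was used with a different construction in \cite{ZS}.

\section{Examples}\label{sec:ex}
\subsection{Double-well potential} Let $U(x)=|x|^4/4-|x|^2/2$. By \cite[Proposition 3.1]{NNZ} and Remark \ref{rem:NNZ}, all five assumptions hold with $r=2$ and constants independent of $d$. Theorem \ref{thm:cinf} gives $O(\log^{11/2}(d/\varepsilon))$ gradient evaluations. The algorithm makes no use of the radial symmetry.

\subsection{Lattice $\varphi^4$ model} On a graph with $d$ vertices and bounded degree, let
\[U(x)=\sum_i\Big(\frac{x_i^4}4-\frac{x_i^2}2\Big)+\frac J2\sum_{i\sim j}(x_i-x_j)^2,\qquad J\ge0 .\]
Assumptions \ref{A1} and \ref{A3} hold with $r=2$ and constants independent of $d$, but Assumption \ref{A5} holds only with $a=O(1/d)$. Since $\ip{x,\nabla U(x)}\ge|x|^2-d$, we can take $M=2$. For small $J$ the LSI constant is independent of $d$ \cite{OR}. Whenever that is the case, Theorem \ref{thm:osl} gives $O(d^{1/4}\log^5(d/\varepsilon))$ gradient evaluations.

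\section{Proof Overview of the Main Results}\label{sec:overview}
The upper bounds reduce sampling from $\pi$ to a sequence of simpler sampling problems, which are log-concave under Assumption \ref{A3}. In Sections \ref{sec:proc}, \ref{sec:prelim} and \ref{sec:aux} we fix
\[\delta\in(0,1/2),\qquad E\ge2d\log(2d/\delta),\]
and constants depend at most on $r$. Note that $E\ge d+1$ and $e^{-E}\le\delta^2$, and that the unit balls of $\R^d$ and $\R^{d+1}$ have volume at least $e^{-E}$.

\subsection{Auxiliary Processes}\label{sec:proc}
The \emph{proximal chain} for a potential $F$ with step $\eta\in(0,1]$ starts from $X_0\sim\Unif(B_1)$ and iterates
\[Y_k\sim\mathcal N(X_k,\eta I),\qquad X_{k+1}\sim\nu^{Y_k},\qquad\text{where }\ \nu^y(\mathrm dx)\propto e^{-F(x)-|x-y|^2/(2\eta)}\dee x .\]
It leaves $\nu_F$ invariant. The log-concave problems which arise have the following form.

\begin{definition}\label{def:adm}
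Let $1\le\rho\le\sqrt E$. A convex $F\in C^1(\R^d)$ is $(E,\rho)$-admissible if $\nu_F$ satisfies \textup{LSI}$(1)$, $F\le E$ on $B_\rho$, and for all $x$
\[F(x)\ge|x|^2/4-E,\qquad|\nabla F(x)|\le E(1+|x|)^{r+1}.\]
\end{definition}

Given such an $F$, put $b=E/\rho\ge\sqrt E$ and $\Lambda=E^5\delta^{-4}$. For $z=(x,s)\in\R^{d+1}$ let
\[g(z)=F(x)-bs,\qquad W=\Lambda g_+,\qquad\Psi(z)=bs+W(z),\qquad\mu=\nu_\Psi .\]
Thus $W$ is a steep wall along the graph of $F/b$, and $bs$ is a gravitational potential. The $x$-marginal of $\mu$ is exactly $\nu_F$. We write $\nabla W=\Lambda1_{\{g>0\}}\nabla g$, which is a subgradient of $W$, and $\nn=\nabla g/|\nabla g|$.

The \emph{epigraph process} $(Z_t,V_t)$ moves along the parabolas $\dot z=v$, $\dot v=(0,-b)$ and jumps at rate $\ip{\nabla W(z),v}_+$. At a jump the component $\ip{v,\nn}$ of the velocity is replaced by $-\mathsf R$, where $\mathsf R$ is independent with density $te^{-t^2/2}$ on $(0,\infty)$. The motion between two jumps is called a \emph{flight}.

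An \emph{epoch} draws $V_0\sim\gamma$ and an independent time $\tau$ with density
\begin{equation}\label{eq:tau}
2(T-t)/T^2,\qquad t\in[0,T],
\end{equation}
and replaces $Z_0$ by $Z_\tau$. Here $T\ge1$ is a sufficiently large constant. The \emph{epigraph sampler} starts from the uniform law $\mu_0$ on the ball of radius $\rho$ about $z_0=(0,2\rho)$, performs $\lceil C\log(E/\delta)\rceil$ epochs, and returns the $x$-component.

\subsection{Preliminary Estimates}\label{sec:prelim}
We use the standard facts on the LSI from \cite{BGL}. These are the criteria of Bakry--\'Emery and Holley--Stroock, Gaussian concentration, Talagrand's inequality $W_2^2\le\frac2\alpha\KL$, and Rothaus' inequality $\Ent_\nu((f+t)^2)\le\Ent_\nu(f^2)+2\int f^2\dee\nu$ for $t\in\R$. We also use the following results.
\begin{enumerate}[label={\upshape(F\arabic*)}]
\item\label{F:mil} \cite{Mil} Let $\nu$ be log-concave, and suppose $\nu(\dist(\cdot,A)\ge t)\le Be^{-\lambda t^2}$ for all $t>0$ whenever $\nu(A)\ge1/2$. Then $\nu$ satisfies LSI$(c_B\lambda)$, where $c_B>0$ depends only on $B$.
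\item\label{F:fmw} \cite{FMW} If $F$ is convex on $\R^d$ and $X\sim\nu_F$, then $\log\E e^{t(F(X)-\E F(X))}\le dt^2$ for $|t|\le1/2$.
\item\label{F:prox} \cite{CCSW} If $\nu_F$ satisfies LSI$(\alpha)$, each step of the proximal chain divides $\KL(\Law(X_k)|\nu_F)$ by at least $(1+\alpha\eta)^2$.
\item\label{F:guo} \cite{GYHLTC} Let $\nabla F$ be $\beta$-Lipschitz, let $\nu_F$ satisfy LSI$(\beta/\kappa)$, and let $x_0$ be given. For every $\vartheta>0$, one can sample $\nu_F$ to $\TV$ error $\delta$ with at most $C_\vartheta\kappa(d+\kappa+\delta^{-1}+|\nabla F(x_0)|^2/\beta)^\vartheta$ queries.
\item\label{F:gauss} \cite{CDLLN} There are universal $c,\varepsilon_1>0$ such that, for $1/c\le\kappa\le d$, sampling every $\mathcal N(0,A^{-1})$ with $\kappa^{-1}I\preceq A\preceq I$ to $\TV$ error $\varepsilon_1$ requires at least $c\sqrt\kappa$ queries in the worst case.
\end{enumerate}

The first lemma confines the proximal chain to a ball.

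\begin{lemma}\label{lem:prox}
Let $F\in C^1(\R^d)$. Suppose that $\nu_F$ satisfies \textup{LSI}$(\alpha)$ with $\alpha\le1$, that $\int|x|^2\dee\nu_F\le E$, and that $\Unif(B_1)\le e^E\nu_F$. Put $R=C\sqrt{E/\alpha}$ and $N=\lceil C\log(E/\delta)/(\alpha\eta)\rceil$.
\begin{enumerate}
\item $\TV(\Law(X_N),\nu_F)\le\delta$, and $\Pp(\max\{|X_k|,|Y_k|\}>R)\le\delta$ for all $k$.
\item If $|\nabla F|\le G$ on $B_{3R}$, where $G\ge1$, take $\eta=c/(G^2\log(2/\delta))$. Then $\nu_F$ can be sampled to $\TV$ error $CN\sqrt\delta$ at cost $CN$.
\item If on $B_{3R}$ the gradient $\nabla F$ is $H$-Lipschitz and bounded by $HR$, where $H\ge1$, take $\eta=c/H$. Then $\nu_F$ can be sampled to $\TV$ error $CN\delta$ at cost $C_\vartheta N(HR^2/\delta)^\vartheta$.
\end{enumerate}
\end{lemma}

The next lemma is the source of the fast convergence. It involves no bound on the derivatives of the potential.

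\begin{lemma}\label{lem:virial}
Let $\Psi:\R^n\to\R$ be convex, with $\mu=\nu_\Psi$ well defined, and let $T\ge1$. Let $Z_t,V_t,A_t$, $t\in[0,T]$, be adapted processes whose moments of each order are bounded in $t$. Assume that $Z_t=Z_0+\int_0^tV_{t'}\dee t'$, that $V_t-\int_0^tA_{t'}\dee t'$ is a martingale, and that $\E[V_0|Z_0]=0$. Suppose that for every $t$ we have $\KL(\Law(Z_t,V_t)|\mu\otimes\gamma)\le D$ and
\begin{equation}\label{eq:force}
\E\ip{A_t,Z_t-Y}\le\E\Psi(Y)-\E\Psi(Z_t)+e_t
\end{equation}
for every $Y\sim\mu$, however it is coupled to the process, where $e_t\ge0$. If $\tau$ is independent with density \eqref{eq:tau}, then
\[\KL(\Law(Z_\tau)|\mu)\le\frac23D+\frac{W_2^2(\Law(Z_0),\mu)}{3T^2}+\int_0^Te_t\dee t .\]
\end{lemma}

In the following two lemmas $F$ is admissible and the notation is that of Section \ref{sec:proc}.

\begin{lemma}\label{lem:lift}
The epigraph process started from $\mu\otimes\gamma$ is non-explosive and stationary. There is $C_0$ such that
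\[\mu_0\le e^{C_0E}\mu,\qquad\Unif(B_1)\le e^{C_0E}\nu_F,\qquad\int|x|^2\dee\nu_F\le C_0E,\qquad\int W^2\dee\mu\le8/\Lambda .\]
Under any law bounded by $e^{C_0E}\mu\otimes\gamma$, the variable $\Xi=|v|^2+|x|^2+b|s|+W$ satisfies $\Pp(\Xi>CE+t)\le e^{-ct}$ for $t\ge0$.
\end{lemma}

The measure $\mu$ has only exponential tails. Talagrand's inequality nevertheless holds, up to a negligible error, for the laws which the sampler visits.

\begin{lemma}\label{lem:T2}
Every probability measure $\tilde\mu\le e^{C_0E}\mu$ satisfies $W_2^2(\tilde\mu,\mu)\le C(\KL(\tilde\mu|\mu)+\delta^2)$.
\end{lemma}

These lemmas yield our two inner samplers.

\begin{proposition}\label{prop:epi}
If $F$ is $(E,\rho)$-admissible, the output of the epigraph sampler is within $\TV$ distance $C\delta$ of $\nu_F$. The sampler can be simulated exactly at cost $C(E/\rho)\log^2(E/\delta)$.
\end{proposition}

\begin{proposition}\label{prop:poly}
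If $F$ is an $(E,\rho)$-admissible polynomial, then $\nu_F$ can be sampled to $\TV$ error $C\delta$ with $C(\sqrt E/\rho)\log^{7/2}(E/\delta)$ evaluations of $\nabla F$.
\end{proposition}

Finally, curvature which grows at infinity improves the LSI constant.

\begin{lemma}\label{lem:lsi}
Suppose that $\ip{x-y,\nabla F(x)-\nabla F(y)}\ge a(|x|^r+|y|^r)|x-y|^2$ for all $x,y$, and that $\nu_F(B_{R_1})\le1/4$. Then $\nu_F$ satisfies \textup{LSI}$(caR_1^r)$.
\end{lemma}

\noindent\textit{Proofs.} See Section \ref{sec:aux}.

\subsection{Proof of the main theorems}
Constants may again depend on those in the assumptions. Put $\ell=\log(2d/\delta)$. Two observations are common to all the upper bounds.

First, Lemma \ref{lem:prox} applies to $U$ with $E=Cd\ell$, so that $R=C\sqrt{d\ell}$, provided that $\Unif(B_1)\le e^E\pi$. Under Assumption \ref{A3} we have $U(x)\ge U(0)-K|x|-L|x|^2/2$. Markov's inequality then gives
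\[\int e^{-U}\le2\int_{|x|^2\le2Md}e^{-U}\le\operatorname{vol}(B_1)\,e^{-U(0)+Cd\log(2d)} .\]
Since $U\le U(0)+2K$ on $B_1$, the proviso holds. The case without Assumption \ref{A3} is treated in the proof of Theorem \ref{thm:gen}.

Second, it suffices to reach $\TV$ error $\varepsilon'=c\varepsilon^4/d^2$. Indeed, Assumption \ref{A2} gives $\int|x|^4\dee\pi\le Cd^2$. Replace the output by $0$ if its norm exceeds $S=Cd/\varepsilon$. A maximal coupling then gives $W_2^2\le8S^2\varepsilon'+2S^{-2}\int|x|^4\dee\pi\le\varepsilon^2$, and the $\TV$ error stays below $\varepsilon$. In each proof below, the error $\varepsilon'$ is reached with $\delta=(\varepsilon/d)^C$, for which $\ell\le C\log(d/\varepsilon)$.

\subsection*{\textit{Proof of Theorem \ref{thm:osl}}}
Take $\eta=1/(2L)$, so that $N\le C\ell$. The law $\nu^y$ has the potential
\[F_y(x)=U(x)-U(0)+L|x|^2-2L\ip{x,y},\]
which is $1$-strongly convex. Let $|y|\le R$ and $\rho=d^{1/p}\le\sqrt d$. On $B_\rho$,
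\[F_y\le K(\rho+\rho^p)+L\rho^2+2L\rho R\le Cd\ell .\]
Moreover $|\nabla F_y(0)|\le K+2LR$, so $F_y(x)\ge|x|^2/4-(K+2LR)^2$. The gradient bound in Definition \ref{def:adm} follows from Assumption \ref{A1}. Hence $F_y$ is $(E',\rho)$-admissible for some $E'=Cd\ell$.

Run the proximal chain, drawing from $\nu^{Y_k}$ by Proposition \ref{prop:epi} or \ref{prop:poly}. Stop and return $0$ if some $|Y_k|$ exceeds $R$. Coupling this step by step with the exact chain and using Lemma \ref{lem:prox}(i), we find that the $\TV$ error is at most $CN\delta$. The cost is at most $CN(E'/\rho)\ell^2\le Cd^{1-1/p}\ell^4$ in the first case, and $CN(\sqrt{E'}/\rho)\ell^{7/2}\le Cd^{1/2-1/p}\ell^5$ in the second. \qed

\subsection*{\textit{Proof of Theorem \ref{thm:cinf}}}
We use the same chain, but rescale $F_y$. Let $R_1=cd^{1/p}\ell^{-1/2}$, with $c$ so small that $|F_y|\le d/8$ on $B_{2R_1}$ whenever $|y|\le R$. Comparing $B_{R_1}$ with $B_{2R_1}$ gives $\nu^y(B_{R_1})\le2^{-d}e^{d/4}\le1/4$ for $d\ge4$. By Lemma \ref{lem:lsi} and strong convexity, $\nu^y$ satisfies LSI$(\sigma^{-2})$, where $\sigma=\min\{1,CR_1^{-r/2}\}$. For $d<4$ we may take $\sigma=1$. In all cases $\sigma\le Cd^{-r/(2p)}\ell^{r/4}$.

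Put $\hat F(x)=F_y(\sigma x)$. Assumption \ref{A5} and Young's inequality give
\[F_y(x)\ge|x|^2/4+a|x|^p/p-Cd\ell\ge|x|^2/(4\sigma^2)-Cd\ell .\]
So $\hat F$ is $(E',\hat\rho)$-admissible with $E'=Cd\ell$ and
\[\hat\rho=\min\{d^{1/p}/\sigma,\sqrt{E'}\}\ge c\sqrt d\,\ell^{-r/4}.\]
For a polynomial, Proposition \ref{prop:poly} costs $C\ell^{4+r/4}$ in each of the $C\ell$ steps.

Now let Assumption \ref{A4} hold. By Lemma \ref{lem:lift}, Lemma \ref{lem:prox} applies to $\hat F$, with LSI constant $1$ and a radius $\hat R=C\sqrt{d\ell}$. On $B_{3\hat R}$ the Lipschitz constant of $\nabla\hat F$ is at most $C\sigma^2(1+\sigma\hat R)^r\le C\ell^C$, and $|\nabla\hat F(0)|\le C\hat R$. Lemma \ref{lem:prox}(iii) therefore samples $\nu_{\hat F}$ with error $C\ell^C\delta$ at cost $C_\vartheta\ell^C(d/\delta)^\vartheta$. As $\vartheta$ is arbitrary, the claim follows. \qed

\subsection*{\textit{Proof of Theorem \ref{thm:gen}}}
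Without Assumption \ref{A3} we use the LSI to show that $\pi(B_1)$ is not too small. Let $f=(1-|x|)_+$. As $f$ vanishes outside $B_1$, Jensen's inequality gives $\Ent_\pi(f^2)\ge\log(1/\pi(B_1))\int f^2\dee\pi$. This would only yield $\pi(B_1)\ge e^{-Cd^2}$, so we use a larger ball, chosen to suit the gradient bound.

Suppose first that $\Unif(B_1)\le e^{Cd\ell}\pi$. Then Lemma \ref{lem:prox}(ii) with $G=CR^{r+1}$ and Lemma \ref{lem:prox}(iii) with $H=CR^r$ give the two claims. The next paragraph reduces the general case to this one by a change of the starting point.

Let $\varrho=\sqrt{2Md}$, so that $\pi(B_\varrho)\ge1/2$. Let $\varphi(x)=(|x|-R_0)_+^2$ with $R_0=C\sqrt{d\ell}\ge\varrho$, chosen so that $\pi(|x|>R_0)\le\delta$. The only use of the density bound $\Unif(B_1)\le e^E\pi$ in Lemma \ref{lem:prox} is to bound the initial relative entropy and to keep the chain in $B_R$. Lemma \ref{lem:start} below gives both conclusions from Assumptions \ref{A1} and \ref{A2} alone, with the same $R$ and $N$ up to constants. Parts (ii) and (iii) of Lemma \ref{lem:prox} use only part (i), so the theorem follows. \qed

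\begin{lemma}\label{lem:start}
Under Assumptions \ref{A1} and \ref{A2}, $\Unif(B_1)\le e^{D_0}\pi$ with $D_0\le Cd^2$. If the starting condition
\begin{equation}\label{eq:start}
\pi(B_1)\ge(2d)^{-Md}
\end{equation}
is included in Assumption \ref{A2}, then $D_0\le Cd\log(2d)$, and Lemma \ref{lem:prox}\textup{(i)} holds with $R=C\sqrt{d\ell}$.
\end{lemma}
\begin{proof}
The oscillation of $U$ on $B_1$ is at most $4K$, so $\Unif(B_1)\le e^{4K}\pi/\pi(B_1)$. Both statements follow, the first from the test function $f$ above.
\end{proof}

\begin{remark}[scope of Theorem \ref{thm:gen}]\label{rem:start}
The bound $D_0\le Cd^2$ is not enough to confine the chain to a ball of radius $\sqrt{d\ell}$. \textbf{Theorem \ref{thm:gen}, and the first two rows of the table in Section 1, are therefore asserted only with \eqref{eq:start} as part of Assumption \ref{A2}}, and Assumption \ref{A2} is to be read in this way in the proof above. Condition \eqref{eq:start} says that the origin is a feasible start. It holds, after enlarging $M$, whenever $U(0)-\inf U\le Cd\log(2d)$. Under Assumption \ref{A3} it is automatic, as shown above, so Theorems \ref{thm:osl} and \ref{thm:cinf} do not need it. All the hard potentials below satisfy it, so Theorem \ref{thm:lower} holds with or without it.
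\end{remark}

\subsection*{\textit{Proof of Theorem \ref{thm:lower}}(i),(ii)}
Constants depend only on $r$, the dimension $d$ is large, and $\varepsilon_0\le1/3$. Let $G=d^{(r+1)/p}$ for (i) and $G=d^{\min\{r/4,(r+1)/p\}}$ for (ii). Put
\[k=\lfloor G/\log d\rfloor,\qquad\rho=\tfrac1{128}\min\{d/G,\sqrt d\},\qquad\Gamma=\frac d{128\rho^2},\qquad\tau=\frac d{64}.\]
Then $\rho\ge d^{1/p}/128$, $G\le\Gamma\rho$ and $1\le\Gamma\le C\min\{\rho^r,G\}$.

\emph{Step 1: the potentials.} For $t>0$ define the smoothed maximum
\[\sm_t(a)=\max_w\{\ip{w,a}+t(1-|w|^2)/2\},\]
where $w$ ranges over probability vectors. It is convex and non-decreasing, commutes with adding a constant to all entries, and lies between $\max a$ and $\max a+t/2$. Its gradient is the maximiser $w$, which is $1/t$-Lipschitz in $a$. Entries $a_i\le\max a-t$ have weight zero, and deleting them changes neither the value nor the other weights.

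Let $v_1,\dots,v_k$ be independent with law $\mathcal N(0,I/d)$. Since $k=o(d)$, the event $\mathcal G$ that their Gram matrix has spectrum in $[1/2,2]$ has probability $1-o(1)$. Steps 1 and 2 take place on $\mathcal G$. Put $\psi(x)=\max_i\ip{v_i,x}$ and
\begin{gather*}
f(x)=G\sm_{1/(2k)}\big((\ip{v_i,x}-i/k)_{i\le k}\big),\qquad A_1(x)=\Gamma\sum_i(\ip{v_i,x}-\rho)_+^2,\\
A_2(x)=|x|^2/4+f(x)-d/16,\qquad A_3(x)=12\Gamma(|x|-2\sqrt d)_+^2-\tau,\\
U(x)=|x|^2/4+\sm_\tau\big(A_1(x),A_2(x),A_3(x)\big).
\end{gather*}
The branch $A_2$ carries the hard function $f$. The branch $A_1$ covers it near the origin, and $A_3$ covers both far away. Since $U$ is $\frac12$-strongly convex and, as we shall see, minimal at $0$, Assumptions \ref{A2} and \ref{A3} hold.

We have $G(\psi-1)\le f\le G\psi$ and $A_1\le2\Gamma|x|^2$. The inequality $\rho t\le(t-\rho)_+^2+2\rho^2$ gives $f\le A_1+d/64$. It follows that
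\begin{equation}\label{eq:regions}
U=|x|^2/4+A_1\ \text{ if }|x|\le\sqrt d/4,\qquad U=|x|^2/4+A_3\ \text{ if }|x|\ge4\sqrt d .
\end{equation}
In particular $U=|x|^2/4$ on $B_{\rho/2}$. For $|x|\ge\rho/2$ all three gradients $\nabla A_j$ are bounded by $C\Gamma|x|\le C|x|^{r+1}$, which proves Assumption \ref{A1}. In the two regions \eqref{eq:regions}, outside $B_{\rho/2}$, the Hessian of $U$ is almost everywhere at most $C\Gamma\le C|x|^r$. Between these regions it is at most $C(\Gamma+Gk+\Gamma^2d/\tau)\le CG^2$. In case (ii) this is at most $Cd^{r/2}\le C|x|^r$, which proves Assumption \ref{A4}.

\emph{Step 2: $\pi(\psi\le-4)\ge0.9$.} Let $Z=\int e^{-f}\dee\gamma$ and $\pi_1=Z^{-1}e^{-f}\gamma$. For $t=G/(2k)$ there is $x_0$ with $\ip{v_i,x_0}=-t$ for all $i$ and $|x_0|^2\le2kt^2$. Shift $\gamma$ by $x_0$, and use Jensen's inequality and $\int\psi\dee\gamma\le2\sqrt{\log k}$. This gives
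\[\log Z\ge Gt-2G\sqrt{\log k}-kt^2=G\Big(\frac G{4k}-2\sqrt{\log k}\Big)\ge10G .\]
Hence $\pi_1(\psi>-4)\le e^{5G}/Z=o(1)$.

The average $\bar v$ of the $v_i$ satisfies $|\bar v|^2\le2/k$ and $f\ge G(\ip{\bar v,x}-1)$. Therefore $\int e^{-2f}\dee\gamma\le e^{2G+4G^2/k}=e^{o(d)}$. So the events $\{f<-d/64\}$ and $\{|x|^2\notin[d/2,2d]\}$ have $\gamma$-measure at most $e^{-cd}$, and by Cauchy--Schwarz they have $\pi_1$-measure $o(1)$. Outside these two events and $\{\psi>-4\}$, we have $A_1=0$, $A_3=-\tau$ and $A_2\ge\tau$. Thus $U=|x|^2/4+A_2$ on this set, while $U\ge|x|^2/4+A_2$ everywhere. Hence $\pi$ gives the set at least as much mass as $\pi_1$ does.

\emph{Step 3: few queries cannot make $\psi$ negative.} For $|x|<4\sqrt d$, call $i$ \emph{active at $x$} if $\ip{v_i,x}>\rho$ or if $\ip{v_i,x}-i/k$ is less than $1/(2k)$ below its maximum over $i$. For $|x|\ge4\sqrt d$ no index is active. On $\mathcal G$, the answer to a query is obtained by evaluating the formula for $U$ with any set of indices which contains the active ones, or by \eqref{eq:regions} if $|x|\ge4\sqrt d$. We use this rule to define the answers off $\mathcal G$ as well.

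Fix the internal randomness of an algorithm which makes $q$ queries and returns $\hat x$. Its \emph{pattern} is $(S_1,\dots,S_q)$, where $S_j$ is the set of indices which are active for the first time at query $j$. Now fix any sequence $S$ of disjoint sets, and simulate the algorithm by answering query $j$ with the indices in $S_1\cup\dots\cup S_j$ only. The simulated query $x_j^S$ depends only on the vectors indexed by $S_1,\dots,S_{j-1}$, and the simulated output only on those indexed by $S_1,\dots,S_q$. If the true pattern is $S$, the simulation agrees with the true run, and the following event $\mathcal B_j$ occurs for each $j$: either $S_j=\emptyset$, or $|x_j^S|<4\sqrt d$ and there is $i_0\in S_j$ such that every other $i\in S_j$ satisfies
\begin{equation}\label{eq:window}
\big|\ip{v_i,x_j^S}-i/k-\ip{v_{i_0},x_j^S}+i_0/k\big|<1/(2k)\qquad\text{or}\qquad\ip{v_i,x_j^S}>\rho .
\end{equation}
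Condition on $v_{i_0}$ and on the vectors indexed by $S_1,\dots,S_{j-1}$. The remaining variables $\ip{v_i,x_j^S}$ are independent and identically distributed centred Gaussians of variance at most $16$. The windows in \eqref{eq:window} are disjoint for different $i$. So the conditional probabilities $p_i$ of \eqref{eq:window} have sum at most $1+ke^{-\rho^2/32}\le2$, and $\prod_i(1+2p_i)\le e^4$. Summing over $i_0$, we get
\[\sum_{S_j}2^{|S_j|}\,\Pp\big(\mathcal B_j\,\big|\,v_i,\ i\in S_1\cup\dots\cup S_{j-1}\big)\le1+2e^4k .\]
Each vector outside $S_1\cup\dots\cup S_q$ independently has a negative inner product with the simulated output with probability at most $1/2$. Summing over $S_q,\dots,S_1$ in this order yields
\[\Pp(\psi(\hat x)<0)\le\sum_S2^{-k+\sum_j|S_j|}\,\Pp\Big(\bigcap_j\mathcal B_j\Big)\le2^{-k}(1+2e^4k)^q .\]

On $\mathcal G$, an output with $\TV$ error at most $1/3$ has $\psi<0$ with probability at least $1/2$, by Step 2. The same is true for $W_1$ error at most $1$, since $\min\{1,\psi_-/4\}$ is $\sqrt2/4$-Lipschitz. If the cost is always at most $q/8$, stopping after $q$ queries loses probability at most $1/8$. Hence $1/4\le2^{-k}(1+2e^4k)^q$, that is, $q\ge ck/\log k\ge cG/\log^2d$. \qed

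\subsection*{\textit{Proof of Theorem \ref{thm:lower}}(iii)}
Let $\kappa=d^{r/p}$ and $\kappa^{-1}I\preceq A\preceq I$. Then $U(x)=\ip{x,Ax}^{p/2}$ is a convex polynomial with $|\nabla U(x)|\le p|x|^{r+1}$. If $X\sim\pi$, then $\xi=A^{1/2}X$ has density proportional to $e^{-|\xi|^p}$, and $|\xi|^p$ has the Gamma law with shape $d/p$. We have
\[\ip{x-y,|x|^rx-|y|^ry}\ge\tfrac12(|x|^r+|y|^r)|x-y|^2 .\]
So Lemma \ref{lem:lsi} with $R_1=(d/2p)^{1/p}$ shows that $\Law(\xi)$ satisfies LSI$(c\kappa)$. Therefore $\pi$ satisfies LSI$(c)$, and $\E|X|^2\le\kappa(d/p)^{2/p}\le d$.

One product $Ax$ answers a query to $U$. If $\chi$ is the norm of an independent standard Gaussian vector, then $\chi X/\ip{X,AX}^{1/2}\sim\mathcal N(0,A^{-1})$, and computing it takes one more product. Take $\varepsilon_0\le\varepsilon_1/2$, and stop an algorithm of cost $q$ after $2q/\varepsilon_1$ queries. Then \ref{F:gauss} gives $q\ge c\sqrt\kappa$. \qed

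\subsection*{\textit{Proof of Theorem \ref{thm:lower}}(iv),(v)}
Write $x=(y,z)\in\R^2\times\R^{d-2}$. Let $m=\lceil\log^2d\rceil$, and let $k=\lfloor d^{(r+1)/2}/\log^3d\rfloor$ for (iv) and $k=\lfloor d^{r/4}/\log^3d\rfloor$ for (v). Divide $[0,1]^2$ into $m^2$ equal square cells, and each cell into $k^2$ equal squares. For $j\le k^2$ let $S_j$ be the union over all cells of the $j$-th square. It has area $k^{-2}$.

Choose a smooth $H_j$ supported in the interior of $S_j$, with $0\le H_j\le\log(360k^2)$ and equality on the right on half of $S_j$. We can arrange that $|\nabla H_j|\le Cmk\log d$ and $|\nabla^2H_j|\le C(mk)^2\log d$. Let $\chi(z)\in[0,1]$ be a fixed smooth function of $|z|/\sqrt d$, equal to $0$ for $|z|\le\sqrt d/4$ and to $1$ for $|z|\ge\sqrt d/2$. Put
\[U_j(x)=|x|^2/2-\chi(z)H_j(y).\]
The perturbation vanishes for $|x|\le\sqrt d/4$. So Assumption \ref{A1} holds, and so does Assumption \ref{A4} in case (v). Also $U_j(0)-\inf U_j\le C\log d$, which gives \eqref{eq:start}.

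We check Assumption \ref{A2}. Let $\omega=\Unif(S_j)$. The $z$-marginal of $\pi$ has a density between $c$ and $C$ with respect to $\gamma$, and the conditional law of $y$ satisfies $c\gamma\le\pi_z\le\gamma+C\omega$. This gives the moment bound.

In the plane, the $L^4$ Poincar\'e--Sobolev inequality on a square, with normalised measure on the left, is scale invariant. Let $Q'$ be a small square in a cell $Q$, and let $f_Q$ be the mean of $f$ on $Q$. Applying the inequality along $C\log k$ nested squares from $Q'$ to $Q$ gives
\[\frac1{|Q'|}\int_{Q'}|f-f_Q|^4\le C\log^4k\,\Big(\int_Q|\nabla f|^2\Big)^2 .\]
Average over the $m^2\ge c\log^4k$ cells, and bound the average of $f_Q^4$ by $\int_{[0,1]^2}f^4$. We obtain $\|f\|_{L^4(\omega)}\le C\|f\|_{H^1([0,1]^2)}$.

Now let $\int f\dee\gamma=0$ and $\int|\nabla f|^2\dee\gamma=1$ on $\R^2$, and put $\Phi(t)=t\log t-t+1\ge0$. By the Gaussian Poincar\'e and log-Sobolev inequalities,
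\[\Ent_{\pi_z}(f^2)+2\int f^2\dee\pi_z\le\int\big(\Phi(f^2)+2f^2\big)\dee(\gamma+C\omega)\le C .\]
By Rothaus' inequality and $\pi_z\ge c\gamma$, each $\pi_z$ satisfies LSI$(c)$.

We pass to $\pi$ by the two-scale argument of \cite{OR}. For $f$ on $\R^d$ put $\bar f(z)^2=\int f^2\dee\pi_z$. Then
\[\nabla\bar f^2=2\int f\nabla_zf\dee\pi_z+\operatorname{Cov}_{\pi_z}(f^2,H_j)\nabla\chi .\]
Since $|\nabla\chi|\sup H_j\le1$, Pinsker's inequality gives $|\nabla\bar f|^2\le2\int|\nabla_zf|^2\dee\pi_z+\Ent_{\pi_z}(f^2)$. Insert this in $\Ent_\pi(f^2)=\E\Ent_{\pi_z}(f^2)+\Ent(\bar f^2)$, and use Holley--Stroock for the $z$-marginal. It follows that $\pi$ satisfies LSI$(c)$.

The Gaussian density is at least $1/18$ on $[0,1]^2$, so $\pi(y\in S_j)\ge10/11-o(1)$. Choose $j$ uniformly. Until it queries a point with $y\in S_j$, an algorithm behaves as it does on $|x|^2/2$. So after $q$ queries its output has $y\in S_j$ with probability at most $(q+1)/k^2$. Truncating as in the proof of (i), we conclude that the cost is at least $ck^2$. \qed

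\section{Proof of Auxiliary Results}\label{sec:aux}

\subsection*{\textit{Proof of Lemma \ref{lem:prox}}}
(i) The initial relative entropy is at most $E$, so the first claim follows from \ref{F:prox} and Pinsker's inequality. By invariance $\Law(X_k)\le e^E\nu_F$, and $\nu_F(|x|\ge\sqrt E+t)\le e^{-\alpha t^2/2}$. Together with $\gamma(|\xi|^2>8E)\le e^{-E}$, this gives the second claim.

For (ii) and (iii), put $G=HR$ in the latter case. Let $\tilde F(x)=\chi(x/R)(F(x)-F(0))$, where $\chi$ is a fixed smooth radial cutoff equal to $1$ on $B_2$ and to $0$ outside $B_3$. Then $\tilde F$ is Lipschitz with a constant $\tilde G=CG$, and we may assume $\eta\tilde G\le R/8$. Define $\tilde\nu^y$ as $\nu^y$ with $\tilde F$ in place of $F$. For $\xi\sim\gamma$,
\[\tilde\nu^y(|x-y|\ge R)\le\E\big[e^{\tilde G\sqrt\eta(|\xi|+\sqrt d)}1_{\{\eta|\xi|^2\ge R^2\}}\big]\le\E\big[e^{|\xi|^2/4}1_{\{|\xi|\ge R\}}\big]\le2^de^{-R^2/8}\le\delta .\]
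The measures $\nu^y$ and $\tilde\nu^y$ are proportional on $B_{2R}$. Hence $\TV(\nu^y,\tilde\nu^y)\le\delta+\nu^y(|x|>2R)$ for $|y|\le R$. By (i), using $\tilde\nu^y$ instead of $\nu^y$, and stopping if $|y|>R$, changes the output law by at most $CN\delta$. It remains to sample $\tilde\nu^y$.

(iii) The gradient of $\tilde F$ is $CH$-Lipschitz. For $\eta=c/H$ the potential of $\tilde\nu^y$ is therefore strongly convex with condition number at most $3$. Apply \ref{F:guo} with $x_0=y$.

(ii) Let $\bar F$ be the mean of $\tilde F$ under $\mathcal N(y,\eta I)$. By Gaussian concentration the set $\{|\tilde F-\bar F|\le1/2\}$ has probability at least $1-\delta$ under this law, and $e^{2|\tilde F-\bar F|}$ has mean at most $C$. By Cauchy--Schwarz the complement of the set has $\tilde\nu^y$-measure at most $C\sqrt\delta$. Draw one reference point $X'\sim\mathcal N(y,\eta I)$. Then propose points $X$ from the same law until one is accepted, with acceptance probability $e^{\tilde F(X')-\tilde F(X)-1}$ clipped to $[e^{-2},1]$. If $X'$ lies in the set, no clipping occurs on the set. So the error is at most $C\sqrt\delta$, and the cost is at most $1+e^2$. \qed

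\subsection*{\textit{Proof of Lemma \ref{lem:virial}}}
Write $k_t=\KL(\Law(Z_t)|\mu)$.

\emph{Step 1: smoothing.} Let $\zeta$ be independent of the process, with density $\phi(z)\propto(1+|z|^2/\sigma^2)^{-n-2}$. It is centred and $\E|\zeta|^2=O(\sigma^2)$. Let $q_t(z)=\E\phi(z-Z_t)$ be the density of $Z_t+\zeta$. Given $Z_t+\zeta=z$, let $u_t(z)$ and $\Theta_t(z)$ be the conditional mean and covariance of $V_t$, and let $a_t(z)$ be the conditional mean of $A_t$.

Each derivative of $\phi$ is bounded by a multiple of $\phi$. The ratio $\phi(z-z')/\phi(z)$ and its inverse are bounded by a polynomial in $|z'|$. By the moment assumption, $u,\Theta,a,\nabla\log q$ and their spatial derivatives are therefore bounded on $[0,T]\times\R^n$. The product rule for $\phi(z-Z_t)$ and $V_t\phi(z-Z_t)$ gives
\[\partial_tq+\dv(qu)=0,\qquad\partial_t(qu)+\dv\big(q(u\otimes u+\Theta)\big)=qa .\]
In particular $u$ and its spatial derivative are Lipschitz in $t$. By equicontinuity in $z$, for almost every $t$ the equations hold at all $z$.

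Solve $\dot\xi_t=u_t(\xi_t)$ with $\xi_0\sim q_0$. Then $\xi_t\sim q_t$, the curve $t\mapsto\xi_t$ is $C^{1,1}$ in $L^2$, $\dot\xi_0=0$, and for almost every $t$
\[\ddot\xi_t=\big(a_t-q_t^{-1}\dv(q_t\Theta_t)\big)(\xi_t).\]

\emph{Step 2: the second derivative.} Let $w(t)=\frac12W_2^2(q_t,\mu)$, and let $\nabla\varphi_t$ be the Brenier map from $q_t$ to $\mu$. We have $w(t')\le\frac12\E|\xi_{t'}-\nabla\varphi_t(\xi_t)|^2$, with equality at $t'=t$. So $w$ is semiconcave, $w'(0+)\le0$, and for almost every $t$
\[w''(t)\le\int|u|^2q+\int\ip{a,z-\nabla\varphi}q-\int\ip{\dv(q\Theta),z-\nabla\varphi}.\]
Integrate the last term by parts against a cutoff. The cutoff error vanishes in the limit, because $\Theta$ is bounded and $z-\nabla\varphi\in L^2(q)$. The distributional Hessian of the convex function $\varphi$ dominates its absolutely continuous part $\nabla^2\varphi$. Hence the last term, with its sign, is at most $\int(\tr\Theta-\tr(\Theta\nabla^2\varphi))q$.

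We use three facts. First, $\tr(\Theta\nabla^2\varphi)\ge n+\log\det\Theta+\log\det\nabla^2\varphi$. Second, the Monge--Amp\`ere equation holds almost everywhere \cite[Theorem 4.8]{Vil}, and it gives $\int q\log\det\nabla^2\varphi=\hh(\mu)-\hh(q)$. Third, Gaussians maximise entropy for a given covariance, so
\[\frac12\int\big(|u|^2+\tr\Theta-n-\log\det\Theta\big)q\le\E\,\KL\big(\Law(V_t|Z_t+\zeta)\,\big|\,\gamma\big)\le D-k_t .\]
The last step uses convexity and the chain rule for relative entropy.

Finally, put $Y=\nabla\varphi_t(Z_t+\zeta)\sim\mu$. As $\zeta$ is centred and independent of $A_t$, we have $\int\ip{a,z-\nabla\varphi}q=\E\ip{A_t,Z_t-Y}$. By \eqref{eq:force},
\begin{equation}\label{eq:w2}
w''(t)\le2(D-k_t)+\Big[\hh(q_t)-\hh(\mu)+\int\Psi\dee\mu-\E\Psi(Z_t)\Big]+e_t .
\end{equation}

\emph{Step 3: conclusion.} By semiconcavity, $0\le w(T)\le w(0)+\int_0^T(T-t)w''(t)\dee t$. Insert \eqref{eq:w2} and let $\sigma\to0$. The entropies $\hh(q_t)$ are bounded above uniformly. Also $\limsup\hh(q_t)\le\hh(\Law(Z_t))$, because second moments converge and $\KL(\cdot|\gamma)$ is lower semicontinuous. So the bracket has upper limit at most $-k_t$, and Fatou's lemma gives
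\[\int_0^T(T-t)(3k_t-2D-e_t)\dee t\le\tfrac12W_2^2(\Law(Z_0),\mu).\]
Multiply by $2/(3T^2)$ and use the convexity of relative entropy. \qed

\subsection*{\textit{Proof of Lemma \ref{lem:lift}}}
Under $\mu$, the variables $x$ and $u=bs-F(x)$ are independent. Their laws are $\nu_F$ and the law with density $(1-1/\Lambda)e^{-u-\Lambda u_-}\le e^{-|u|}$. The event $\{u<0\}$ has probability $1/\Lambda$, and given this event $W$ is exponential with mean at most $2$. Hence $\int W^2\dee\mu\le8/\Lambda$.

Admissibility gives $\int e^{-F}\ge e^{-2E}$ and $\int(e^{-F}+e^{-F/2})\le e^{CE}$. It also gives $|x|^2+|F|\le5F+6E$. Therefore $\int e^{c\Xi}\dee(\mu\otimes\gamma)\le e^{CE}$, which implies the tail and moment bounds. On the ball of radius $\rho$ about $z_0$ we have $F\le E\le bs\le3E$, so $g\le0$ and $\Psi\le3E$ there. This bound and $F\le E$ on $B_1$ give the two density bounds.

We turn to stationarity. Let $\Phi_t$ be the flow between jumps, $m$ the density of $\mu\otimes\gamma$, and $\lambda^\pm=\ip{\nabla W,v}_\pm$. The flow preserves Lebesgue measure and $bs+|v|^2/2$, so $(\log m)'=\lambda^--\lambda^+$ along it. With $S_t=\exp(-\int_0^t\lambda^+\circ\Phi_{-t'}\dee t')$, it follows that
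\begin{equation}\label{eq:duhamel}
m=S_t\,m\circ\Phi_{-t}+\int_0^tS_{t'}\,(\lambda^-m)\circ\Phi_{-t'}\dee t' .
\end{equation}
By the choice of the law of $\mathsf R$, the jump kernel maps the measure $\lambda^+m$ to $\lambda^-m$. Start the process from $m$, and let $m_t^j$ be its density at time $t$ on the event of at most $j$ jumps, with $m^{-1}=0$. Decomposing at the last jump, $m_t^j$ is given by the right-hand side of \eqref{eq:duhamel} with $\lambda^-m$ replaced by the image of $\lambda^+m_{t-t'}^{j-1}$ under the jump kernel. By induction $m_t^j\le m$ for all $j$. The expected number of jumps up to time $T$ is then at most $T\int\lambda^+m<\infty$, so there is no explosion. The law at time $t$ is a probability measure bounded by $m$, and so it equals $m$. \qed

\subsection*{\textit{Proof of Lemma \ref{lem:T2}}}
Let $\bar s=\int s\dee\mu$. Recall that $bs=F(x)+u$ and $b^2\ge d+1$. By \ref{F:fmw} and Chernoff's bound,
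\[\mu(|s-\bar s|\ge t)\le2e^{-c\min\{t^2,bt\}} .\]
Let $\varphi=(|s-\bar s|-C_1b)_+^2$. Since $b^2\ge E$, we can choose $C_1$ so that $e^{C_0E}\int\varphi\dee\mu\le e^{-E}$. The log-concave probability measure $\mu'\propto e^{-\varphi}\mu$ satisfies $\mu'\le2\mu$ and $\mu'(|s-\bar s|\ge t)\le4e^{-ct^2}$ for all $t$.

Let $\mu'(A)\ge1/2$. For a suitable $C_2$, the set $A\cap\{|s-\bar s|\le C_2\}$ has $\mu'$-measure at least $1/4$. Its projection $A'$ to $\R^d$ thus has $\nu_F(A')\ge1/8$. If $\dist(x,A')<t$ and $|s-\bar s|<t$, then $\dist(z,A)<2t+C_2$. Concentration for $\nu_F$ now gives $\mu'(\dist(\cdot,A)\ge t)\le Ce^{-ct^2}$. By \ref{F:mil} and Talagrand's inequality,
\[W_2^2(\tilde\mu,\mu')\le C\,\KL(\tilde\mu|\mu')\le C\Big(\KL(\tilde\mu|\mu)+\int\varphi\dee\tilde\mu\Big)\le C\big(\KL(\tilde\mu|\mu)+e^{-E}\big).\]
Apply this to $\tilde\mu$ and to $\mu$, and use the triangle inequality. \qed

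\subsection*{\textit{Proof of Proposition \ref{prop:epi}}}
By Lemma \ref{lem:lift}, in every epoch and at every time $t\in[0,T]$ the law of $(Z_t,V_t)$ is bounded by $e^{C_0E}\mu\otimes\gamma$. So the tail bound for $\Xi$ is always available. Fix an epoch and let $N$ be the number of jumps in $[0,T]$.

\emph{Step 1: the number of jumps.} At a jump point $z$ we have $g(z)>0\ge g(z_0+\rho\nn)$. By convexity of $g$, this gives $\ip{\nn,z-z_0}\ge\rho$. Also $\ip{v,\nn}>0$ just before a jump. So a jump decreases $\ip{v,z-z_0}$ by at least $\rho\mathsf R$. During a flight this quantity has derivative $|v|^2-b(s-2\rho)\le\Xi+2E$. Since $\E\mathsf R>1$,
\[\rho\,\E N\le\E\ip{V_0,Z_0-z_0}-\E\ip{V_T,Z_T-z_0}+\int_0^T(\E\Xi_t+2E)\dee t\le CTE .\]
Here we used $\rho\le\sqrt E$ and $|s|\le\Xi/\sqrt E$.

\emph{Step 2: contraction.} The compensator of $V$ has density
\[A=(0,-b)-\kappa\nabla W,\qquad\kappa=\ip{v,\nn}_+\big(\ip{v,\nn}_++\E\mathsf R\big)\ge0 .\]
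As $W$ is convex and non-negative, $-\kappa\ip{\nabla W(Z),Z-Y}\le\kappa W(Y)$. By Cauchy--Schwarz and Lemma \ref{lem:lift}, \eqref{eq:force} holds with $e_t=\E W(Z_t)+CE/\sqrt\Lambda$.

Choose $B=CE$ so that $\E[W1_{\{W>B\}}]\le\delta^2$ at all times. Along a flight, $g$ is the sum of a convex function of $t$ and $b^2t^2/2$. Hence a flight spends time at most $C\sqrt{B/\Lambda}$ in $\{0<g\le B/\Lambda\}$. Therefore
\[\int_0^Te_t\dee t\le T\delta^2+CB\sqrt{B/\Lambda}\,(\E N+1)+CTE/\sqrt\Lambda\le CT\delta^2 .\]
Let $k_0=\KL(\Law(Z_0)|\mu)$. By stationarity and data processing, we may take $D=k_0$ in Lemma \ref{lem:virial}. By Lemma \ref{lem:T2}, for a large constant $T$ the relative entropy after the epoch is at most $\frac34k_0+C\delta^2$. It is initially at most $C_0E$. So it is finally at most $C\delta^2$, and Pinsker's inequality gives the accuracy.

\emph{Step 3: exact simulation.} Along a flight $W$ is convex in time. So the jump rate $\lambda(t)$ is non-decreasing, and each value of it costs one query. To find the next jump, process the remaining time interval recursively. For an interval $I$, evaluate $\lambda$ at its right end. If this value is at most $1/|I|$, simulate on $I$ by Poisson thinning with this bound, which takes at most one further query on average. Otherwise split $I$ in halves, process the left half, and process the right half if no jump was found.

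Fix a depth of the recursion. Every interval of that depth to the right of the first split one has integrated rate at least $1$. So the expected number of splits at that depth is at most $1+\sum_{j\ge0}e^{-j}<3$. For a flight starting with $|x|+|v|=S$, the rate is at most $C\Lambda E(1+S)^{r+2}$ up to time $T$. The depth, and so the expected cost of the flight, is thus at most $C\log(\Lambda E)+C\log(1+S)$.

The sum of $S$ over all flights has expectation at most $\E S_0+\int_0^T\E[\lambda^+(S+2)]\dee t\le C\Lambda E^C=:B'$. Since $\log(1+S)\le\log(1+B')+S/B'$, an epoch costs at most $C(\E N+1)\log(\Lambda E)\le C(E/\rho)\log(E/\delta)$. \qed

\subsection*{\textit{Proof of Proposition \ref{prop:poly}}}
By the gradient bound, $F$ has degree at most $p$. We start from $\Unif(B_1)$ and perform $J=\lceil C\log(E/\delta)\rceil$ epochs in $\R^d$, with durations \eqref{eq:tau}. Each epoch draws a velocity from $\gamma$ conditioned on $|v|^2\le8E$, and follows a numerical solution of $\ddot x=-\nabla F(x)$. Put $\mathcal H=F(x)+|v|^2/2$ and $E_1=10JE$, and let $\Omega=\{\mathcal H<E_1\}$. This set is convex, and $|x|,|v|\le C\sqrt{E_1}$ on it.

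\emph{Step 1: derivative bounds.} Let $F(x)\le E_1$ and $|u|\le\rho$. By convexity, the polynomial $P(t,t')=F((1-t)x+t'u)$ satisfies $|P|\le E_1$ on the triangle $|t'|\le t\le1$. All norms on polynomials of degree at most $p$ in two variables are equivalent, so the coefficients of $P$ are at most $CE_1$. Setting $t=0$ and polarising, we get
\begin{equation}\label{eq:markov}
\|\nabla^jF(x)\|\le CE_1\rho^{-j},\qquad1\le j\le p,
\end{equation}
in the norm of $j$-linear forms.

\emph{Step 2: the integrator.} Measure positions, velocities and time in units of $\rho$, $\sqrt{E_1}$ and $\rho/\sqrt{E_1}$. The equation becomes $a''=-\nabla\tilde F(a)$, where $\tilde F(a)=F(\rho a)/E_1$. By \eqref{eq:markov} and Taylor's formula, the vector field of this system and its derivative are bounded by $C$ on the complex $2$-neighbourhood of $\Omega$. So there is a constant $h>0$ such that the flow $\Phi_t(\omega)$ is holomorphic for complex $|t|<3h$ and for $\omega$ in the complex $1$-neighbourhood of $\Omega$, with $|\Phi_t(\omega)-\omega|\le1/4$.

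Let $a_j(t)$ be the Taylor polynomial of degree $j$ of the position, and put $\hat\Phi_t=(a_j(t),a_j'(t))$. For $\omega\in\Omega$ and $0\le t\le h$, Cauchy's estimates give $\|D\Phi_t-I\|\le1/4$ and
\[|\hat\Phi_t-\Phi_t|+\|D\hat\Phi_t-D\Phi_t\|+|a_j''+\nabla\tilde F(a_j)|\le Cj^22^{-j}=:\epsilon .\]
We take $j=\lceil C\log(E/\delta)\rceil$, so that $\epsilon E_1^{3/2}\le c\delta^2$, and concatenate steps of length $h$. An epoch has at most $C\sqrt{E_1}/\rho$ steps.

The polynomial $a_{i+1}$ is determined by $a_i$ and the coefficient of $t^{i-1}$ in $\nabla\tilde F(a_i(t))$. The latter is a polynomial in $t$ of degree at most $(p-1)i$, so interpolation recovers it exactly from $(p-1)i+1$ gradients. One step therefore costs $Cj^2$. The total cost is $CJj^2\sqrt{E_1}/\rho$, as claimed.

\emph{Step 3: accuracy.} We apply Lemma \ref{lem:virial} to the numerical trajectory itself, so that no stability estimate over many steps is needed. We return to the original units. A full or partial step changes $\mathcal H$ by at most $C\epsilon E_1$. An epoch, including the new velocity, thus raises $\mathcal H$ by at most $5E$. So the trajectory never leaves $\Omega$.

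In the rescaled units $\|D\hat\Phi_t-I\|\le1/2$ on the convex set $\Omega$, so $\hat\Phi_t$ is injective there. Also $|\log\det D\hat\Phi_t|\le Cd\epsilon$, because $\det D\Phi_t=1$. By the change of variables formula, a step increases the relative entropy with respect to $\nu_F\otimes\gamma$ by
\[\E\big[\mathcal H\circ\hat\Phi_t-\mathcal H-\log\det D\hat\Phi_t\big]\le C\epsilon E_1 .\]
Conditioning the velocity contributes at most $2e^{-E}$. So we may take $D=k_0+C\delta^2$, where $k_0$ is the relative entropy of the position at the start of the epoch. The acceleration differs from $-\nabla F$ by at most $\epsilon E_1$. By convexity, \eqref{eq:force} holds with $\Psi=F$ and $e_t=C\epsilon E_1^{3/2}\le C\delta^2$. By Talagrand's inequality, an epoch maps $k_0$ to at most $\frac34k_0+C\delta^2$. The initial value is at most $C_0E$, and the claim follows. \qed

\subsection*{\textit{Proof of Lemma \ref{lem:lsi}}}
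Let $m=(x+y)/2$ and $z=(x-y)/2$. For $t\ge1/2$, one of the two points $m\pm tz$ has norm at least $\max\{|m|,|z|/2\}\ge|x|/3$. Hence
\[F(x)+F(y)-2F(m)=\int_0^1\ip{\nabla F(m+tz)-\nabla F(m-tz),z}\dee t\ge ca|x|^r|x-y|^2 .\]
Let $\nu_F(A)\ge1/2$. Apply the Pr\'ekopa--Leindler inequality to the restrictions of $e^{-F}$ to $A\setminus B_{R_1}$ and to $\{\dist(\cdot,A)\ge t\}$. This gives $\frac14\nu_F(\dist(\cdot,A)\ge t)\le e^{-caR_1^rt^2}$. Now use \ref{F:mil}. \qed

\end{document}
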